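\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb}

\begin{document}
\title{Force-free hair for black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\def\R{\mathbb{R}}
\def\D{\mathbb{D}}
\def\CC{\mathcal{C}}
\def\e{\varepsilon}
\def\pa{\partial}
\def\dv{\mathop{\rm div}}
\def\im{\mathop{\rm Im}}
\def\re{\mathop{\rm Re}}

{\em Abstract.} We construct static asymptotically flat black holes carrying their own smooth force-free magnetic field, of finite energy and zero charge. We also show that the no-ingrown-hair theorem fails for every subextremal Kerr metric.

\section{Introduction}

Let $F$ be an electromagnetic field on a four-dimensional spacetime with metric $g$. Its current and its stress tensor are
$$J^a=\nabla_bF^{ab},\qquad T_{ab}=F_{ac}F_b{}^c-\tfrac14g_{ab}F_{cd}F^{cd}.$$
In a plasma of negligible inertia the field is {\it force-free}:
\begin{equation}\label{ff}
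dF=0,\qquad F\wedge F=0,\qquad \nabla^bT_{ab}=0 .
\end{equation}
Given the first equation, the last one is equivalent to $F_{ab}J^b=0$. The field is magnetically dominated if $F_{ab}F^{ab}>0$. Since [BZ], system \eqref{ff} has been the standard model of a black hole magnetosphere. The metric obeys the Einstein equations
\begin{equation}\label{ein}
R_{ab}=\kappa T_{ab},
\end{equation}
where $\kappa=0$ gives the usual test field approximation.

A stationary axisymmetric field has a magnetic flux function $\psi$. Its level curves in the meridian half-plane are the poloidal field lines. Such a line is called closed if it is a loop or if both its ends lie on the horizon.

The question treated here is whether an isolated uncharged black hole can keep a stationary magnetic field with the help of force-free currents alone. For static holes and $J=0$ it cannot, by Israel's theorem [I]. Lyutikov and McKinney [LM] pointed out that the no-hair theorems do not cover plasma, and found long-lived fields with a current sheet. In the simulations of [BRP] the sheet reconnects and the field decays.

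The expected answer is negative. It rests on the no-ingrown-hair theorem of MacDonald and Thorne [MT]. As stated by Gralla and Jacobson [GJ, Section 9], it says that a stationary axisymmetric force-free Kerr magnetosphere contains no contractible force-free region of closed poloidal field lines. Closed lines would then have to be supported by currents that are not force-free. The earlier solutions known to us agree with this. Split monopoles, both test fields [BZ] and self-gravitating ones [W], have a current sheet. The current loops of [P], [KK] are prescribed sources. The exact solutions of [BGJ] are null unless a monopole is added. Twisted force-free tori have been computed around magnetized stars [PBD], where the star supplies the confining field.

We show that the answer is positive.

\medskip

{\bf Theorem 1.} {\it For every $\kappa\ge0$ the system \eqref{ff}, \eqref{ein} has a smooth static axisymmetric solution with the following properties.

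(i) The metric is asymptotically flat, and its static slices are diffeomorphic to the exterior of a ball. Both $g$ and $F$ extend smoothly across the inner boundary, which is a nondegenerate Killing horizon. If $\kappa=0$, then $g$ is the Schwarzschild metric.

(ii) The field is purely magnetic and has no zeros outside the horizon. It has finite energy and zero magnetic charge, and its flux through the northern half of the horizon is not zero. The current is supported in a solid torus that encircles the hole and does not meet it.}

\medskip

Now consider a Kerr metric with $0<|a|<M$. Let $r_+$ be the radius of the horizon and $\chi=\pa_t+\Omega\pa_\varphi$ its generator. Let $r_L>r_+$ be the radius at which $\chi$ becomes null on the equator.

\medskip

{\bf Theorem 2.} {\it For every $r_1<r_L$ close enough to $r_L$ there is a smooth stationary axisymmetric solution of \eqref{ff} in $r_+\le r\le r_1$. It is regular on the future horizon and magnetically dominated for $r_+<r<r_1$. Its flux function vanishes on the axis and at $r=r_1$, and is positive elsewhere. For $0<\ell<\max_{r=r_+}\psi$, the set $\{\psi>\ell\}$ in the meridian half-plane is a contractible region of closed poloidal field lines attached to the horizon.}

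\medskip

Thus the no-ingrown-hair theorem, in the form stated above, is false for all $|a|<M$. Its proof shows that no poloidal current flows along a line with both ends on the horizon, and our fields obey this. Their poloidal current flows on loops that miss the horizon. Such loops are excluded in [GJ, Section 7], but our fields contradict that statement too. (If $F=d\psi\wedge d\phi$, the conservation law $d(d\phi\wedge*F)=0$ cannot be integrated over a twisted torus, because $d\phi$ is singular on its central circle.)

The field in Theorem 2 is confined by a wall at $r=r_1$. We make no claim about isolated rotating holes, or about stability.

For $a=0$ our torus lies near the circular photon orbit. The next statement, which assumes no spatial symmetry, shows that the photon sphere has to be involved.

\medskip

{\bf Proposition.} {\it Let $F$ be a static, purely magnetic $C^1$ solution of \eqref{ff} with finite energy on the Schwarzschild exterior. If the magnetic field is tangent to the sphere $r=3M$, then $F\equiv0$.}

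\medskip

The Proposition is proved by averaging the stress tensor over spheres. This is the argument by which Nadirashvili [N] excluded Beltrami fields of finite energy in $\R^3$.

For the theorems we reduce the conservation law for $T$ to one scalar equation and look for a thin ring. The hoop force on the ring changes sign at a certain radius, as the centrifugal force does at $r=3M$ [AP], and there the ring can rest. The thin ring analysis follows the pattern known for vortex rings, see [F], [VV]. The treatment of the metric follows the scheme of [C], [CS].

\section{Scalar equations from the stress tensor}

Throughout, $M=1$.

\medskip

{\it Spherical averages.} Let $N=(1-2/r)^{1/2}$ and $R=r/N$. The function $R$ decreases for $r<3$ and increases for $r>3$. Let $B_r$ and $B_T$ be the radial and tangential parts of the magnetic field in the Proposition, and let $\langle\cdot\rangle$ be the mean over a sphere. The rotational average of $T$ is divergence free. Its density and its radial and tangential pressures are
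$$\rho=\tfrac12\langle B_r^2+|B_T|^2\rangle,\qquad p_r=\tfrac12\langle |B_T|^2-B_r^2\rangle,\qquad p_T=\tfrac12\langle B_r^2\rangle .$$
Hence $p_r'=-(\rho+p_r)N'/N+2(p_T-p_r)/r$, and $P=2r^4p_r$ satisfies
\begin{equation}\label{av}
P'=2\,\frac{R'}{R}\,r^4\langle|B_T|^2\rangle,\qquad r^4\langle|B_T|^2\rangle\ge P .
\end{equation}
If $B_r=0$ at $r=3$, then $P\ge P(3)\ge0$, and $P/R^2$ does not decrease as $r$ moves away from $3$ in either direction. The energy is $4\pi\int\rho r^2dr\ge2\pi\int(P/R^2)N^{-2}dr$, and $\int N^{-2}dr$ diverges at both ends. So $P\equiv0$. Then \eqref{av} gives $B_T=0$, and therefore $B_r=0$. This proves the Proposition.

\medskip

{\it The field equation.} Put $b=\sqrt{1-a^2}$ and $r=1+b\cosh\xi$, so that the horizon is $\xi=0$. From now on $\nabla$, $\dv$ and $\Delta$ are the Euclidean operators in $x=(\xi,\theta)$. We use two kinds of metrics. The first is the Kerr metric
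$$-\frac{b^2\sinh^2\xi}{\Sigma}(dt-a\sin^2\theta\,d\varphi)^2+\frac{\sin^2\theta}{\Sigma}\big((r^2+a^2)d\varphi-a\,dt\big)^2+\Sigma(d\xi^2+d\theta^2),$$
with $\Sigma=r^2+a^2\cos^2\theta$ and $\Omega=a/(r_+^2+a^2)$. For it we set
$$e^{2\sigma}=\Sigma,\quad \varpi=b\sinh\xi\sin\theta,\quad N^2=-g(\chi,\chi),\quad \eta=d\varphi-\Omega\,dt,\quad\tau=0 .$$
The second is a static metric
\begin{equation}\label{met}
g=-N^2dt^2+S^2\eta^2+e^{2\sigma}(d\xi^2+d\theta^2),\qquad \eta=d\varphi+\mathsf{a}\,d\xi,
\end{equation}
with coefficients depending on $x$. For it we set $\varpi=NS$ and define $\tau$ by
\begin{equation}\label{tw}
d\eta=\tau N^2\varpi^{-3}e^{2\sigma}\,d\xi\wedge d\theta .
\end{equation}
In both cases the volume density is $\varpi e^{2\sigma}$ and $|\eta|^2=N^2/\varpi^2$. Let $A=N^2/\varpi$, and consider the field
\begin{equation}\label{F}
F=d\psi\wedge\eta+I\varpi^{-1}e^{2\sigma}\,d\xi\wedge d\theta,\qquad \psi=\psi(x),\quad I=I(\psi).
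\end{equation}
Then $dF=0$, $F\wedge F=0$, and
\begin{equation}\label{F2}
\tfrac12F_{ab}F^{ab}=\varpi^{-2}\big(e^{-2\sigma}N^2|\nabla\psi|^2+I^2\big).
\end{equation}
The current satisfies
$$\varpi e^{2\sigma}(J^\xi,J^\theta)=(I_\theta,-I_\xi),\qquad \varpi e^{2\sigma}\eta(J)=-\dv(A\nabla\psi)+e^{2\sigma}I\tau N^2\varpi^{-3}.$$
The contraction of $J$ with $F$ equals $(II'\varpi^{-2}-\eta(J))\,d\psi$. So \eqref{ff} holds if
\begin{equation}\label{gs}
-\dv(A\nabla\psi)=e^{2\sigma}\big(II'\varpi^{-1}-I\tau N^2\varpi^{-3}\big).
\end{equation}

\medskip

{\it The Einstein equations.} Let $q=e^{2\sigma}(d\xi^2+d\theta^2)$, with connection $D$, curvature $K=-e^{-2\sigma}\Delta\sigma$ and area form $\epsilon_{ij}$. Take the orthonormal coframe $e^0=Ndt$, $e^1=e^\sigma d\xi$, $e^2=e^\sigma d\theta$, $e^3=S\eta$, and let $i,j\in\{1,2\}$. Put $\Pi=\tau^2N^2/(2\varpi^4)$ and $\rho=\frac14F_{ab}F^{ab}$. For \eqref{met} and \eqref{F} the components that can be nonzero are
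\begin{align*}
R_{00}&=\varpi^{-1}D^i(\varpi D_i\log N), & T_{00}&=\rho,\\
R_{33}&=\Pi-\varpi^{-1}D^i(\varpi D_i\log S), & T_{33}&=S^{-2}|D\psi|^2-\rho,\\
R_{3i}&=(2S\varpi)^{-1}\epsilon_{ij}D^j\tau, & T_{3i}&=-(S\varpi)^{-1}I\epsilon_{ij}D^j\psi,\\
R_{ij}&=(K-\Pi)q_{ij}-\frac{D_iD_jN}{N}-\frac{D_iD_jS}{S}, & T_{ij}&=\frac{D_i\psi D_j\psi}{S^2}+\Big(\frac{I^2}{\varpi^2}-\rho\Big)q_{ij}.
\end{align*}
The equations $R_{3i}=\kappa T_{3i}$ are solved by $\tau=-2\kappa\Lambda(\psi)$, where $\Lambda'=I$. Set
$$U=\log N,\qquad\gamma=\sigma+U,\qquad W(\psi,U,\varpi)=I^2\varpi^{-1}+2\kappa\Lambda^2e^{2U}\varpi^{-3}.$$
The $00$ and $33$ equations, together with \eqref{gs}, become
\begin{equation}\label{sys}
\begin{aligned}
\Delta\varpi&=\kappa e^{2\sigma}W,\\
\dv(\varpi\nabla U)&=\tfrac\kappa2\big(A|\nabla\psi|^2+e^{2\sigma}I^2\varpi^{-1}\big),\\
-\dv(A\nabla\psi)&=\tfrac12e^{2\sigma}W_\psi .
\end{aligned}
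\end{equation}
Let $z=\xi+i\theta$ and $\pa=\pa/\pa z$. Given \eqref{sys}, the trace-free part and the trace of $R_{ij}=\kappa T_{ij}$ read
\begin{align}
2\,\pa\gamma\,\pa\varpi&=Y:=\pa^2\varpi+2\varpi(\pa U)^2+\kappa A(\pa\psi)^2,\label{tf}\\
2\Delta\gamma&=E:=\kappa e^{2\sigma}W_\varpi-2|\nabla U|^2+\kappa S^{-2}|\nabla\psi|^2.\label{tr}
\end{align}
For any $\sigma\in C^1$, a $C^3$ solution of \eqref{sys} satisfies the conservation law
\begin{equation}\label{bi}
4\bar\pa Y=2\Delta\varpi\,\pa\gamma+E\,\pa\varpi .
\end{equation}
Indeed, $4\bar\pa(h(\pa w)^2)=2\pa w\dv(h\nabla w)-\pa h|\nabla w|^2$ for real $h,w$. Therefore
$$4\bar\pa Y=\pa\Delta\varpi+4\pa U\dv(\varpi\nabla U)-2\pa\varpi|\nabla U|^2+2\kappa\pa\psi\dv(A\nabla\psi)-\kappa\pa A|\nabla\psi|^2 .$$
Inserting \eqref{sys}, $\pa A=A(2\pa U-\pa\varpi/\varpi)$ and $W_U+2I^2/\varpi=2W$ gives \eqref{bi}.

\section{Proof of the theorems}

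A function of $\xi\ge0$, $0\le\theta\le\pi$ will be called {\it regular} if its even reflection across $\xi=0$, $\theta=0$ and $\theta=\pi$ is smooth. Regular functions are the same as smooth rotation invariant functions on $\R^m\times S^n$, $m,n\ge2$, where $\xi$ is the radius and $\theta$ is the polar angle. By Taylor's formula the same correspondence holds in $C^{k,1/2}$, with comparable norms. A function is {\it symmetric} if it is invariant under $\theta\to\pi-\theta$.

In Steps 1--4 the metric is Kerr with $|a|<1$, and $r_L=\infty$ if $a=0$. Here
$$A=\frac{b\sinh\xi}{\Sigma\sin\theta}\Big[(1-a\Omega\sin^2\theta)^2-\Omega^2(r+r_+)^2\tanh^2\frac\xi2\,\sin^2\theta\Big].$$
Since $0\le a\Omega<1/2$, the bracket is nonincreasing in $\xi$ and in $\sin^2\theta$. So for $r<r_L$
\begin{equation}\label{A}
A=\frac{\xi\,\mathsf{k}}{\sin\theta},\qquad \mathsf{k}\ \text{regular and positive}.
\end{equation}
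On the equator $A$ tends to zero both at the horizon and as $r\to r_L$. Hence there is an equatorial segment $[p_-,p_+]$ in $r_+<r<r_L$ with
\begin{equation}\label{sg}
A_\xi(p_-)>0>A_\xi(p_+).
\end{equation}
For $a=0$ we have $A=N/r$ on the equator, and any segment around $r=3$ will do.

Let $Q=\{0\le\xi<\xi_1,\ 0<\theta<\pi\}$. If $a=0$ we take $\xi_1=\infty$. Otherwise $\xi_1$ corresponds to any radius $r_1<r_L$ beyond $p_+$.

\medskip

{\it Step 1. Linear equations.} By \eqref{A},
\begin{equation}\label{lift}
\frac{\dv(A\nabla(v\sin^2\theta))}{A\sin^2\theta}=\Delta v+\frac{v_\xi}{\xi}+3\cot\theta\,v_\theta+\frac{\nabla\mathsf{k}\cdot\nabla v}{\mathsf{k}}+2\Big(\cot\theta\,\frac{\mathsf{k}_\theta}{\mathsf{k}}-1\Big)v .
\end{equation}
This is an elliptic operator with smooth coefficients on $\{\xi<\xi_1\}\subset\R^2\times S^4$.

Let $\mathcal H$ be the completion, in the norm $(\int_QA|\nabla\psi|^2)^{1/2}$, of the functions $\psi=v\sin^2\theta$ with $v$ regular and vanishing near $\xi_1$. We have
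$$\int_0^\pi\frac{\psi_\theta^2}{\sin\theta}\,d\theta=\int_0^\pi(v_\theta^2+2v^2)\sin^3\theta\,d\theta ,$$
so this norm controls the $H^1$ norm of $v$ on bounded subsets of $\R^2\times S^4$.

Fix a closed rectangle $Q_0$ in the interior of $Q$ which is a neighbourhood of $[p_-,p_+]$. For $h\in L^4(Q_0)$, the Riesz theorem gives a unique solution $\psi=Gh\in\mathcal H$ of $-\dv(A\nabla\psi)=h$. By elliptic regularity $\|Gh\|_{C^1(Q_0)}\le C\|h\|_{L^4}$. Also $v=\psi/\sin^2\theta$ is regular away from the support of $h$, and it vanishes at $\xi_1$ if $\xi_1<\infty$.

Let $\alpha\in C_c^\infty(Q_0)$ equal $1$ near the segment. For $x'$ near the segment put
$$\Gamma(x,x')=-\frac{\alpha(x)\log|x-x'|}{2\pi\sqrt{A(x)A(x')}} .$$
The identity $\dv(A\nabla(A^{-1/2}w))=A^{1/2}\Delta w-w\Delta A^{1/2}$ shows that $-\dv(A\nabla\Gamma)=\delta_{x'}+\varrho(\cdot,x')$, where $\varrho$ has only a logarithmic singularity. Thus $x'\mapsto\varrho(\cdot,x')$ is continuous into $L^4(Q_0)$. For bounded $h$ supported near the segment we obtain
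\begin{equation}\label{green}
Gh(x)=\int\big(\Gamma(x,x')+H(x,x')\big)h(x')\,dx',
\end{equation}
where $H(\cdot,x')=-G\varrho(\cdot,x')$ is continuous in $x'$ with values in $C^1(Q_0)$.

For $a=0$ we also need decay at infinity. In this case the operator \eqref{lift} is
$$L_*=\Delta+\frac{2-\cosh\xi}{\sinh\xi}\,\pa_\xi+3\cot\theta\,\pa_\theta-2 .$$
For $j=1,2$ let $L_j=\Delta+j\coth\xi\,\pa_\xi+j\cot\theta\,\pa_\theta$, regarded as an operator on $\R^{j+1}\times S^{j+1}$. Let $\CC^k$ be the space of symmetric functions whose even reflection has $C^{k,1/2}$ norm $O(e^{-3\xi/4})$ on the unit disc about $(\xi,\theta)$. Then
\begin{equation}\label{iso}
L_*,\ L_1,\ L_2:\ \CC^{k+2}\to\CC^k\quad\text{are isomorphisms.}
\end{equation}
Indeed, each operator is the Laplacian of the product plus lower order terms. Their coefficients are bounded with all derivatives, and the zeroth order coefficient is nonpositive. For $s=3/4$ and $w=(\cosh\xi)^{-s}$ we have
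$$L_*w\le(s^2+s-2)w,\qquad L_jw\le s(s-j)w,$$
and both constants are negative. Solve the Dirichlet problem on $\{\xi<n\}$, use $w$ as a barrier, let $n\to\infty$ and apply the Schauder estimates. This gives existence, and the maximum principle gives uniqueness.

If $v\in\CC^3$ is regular, then $v\sin^2\theta\in\mathcal H$, because $A\sin\theta=O(e^{-\xi})$. So for $a=0$ and smooth symmetric $h$ supported in $Q_0$, the function $Gh/\sin^2\theta$ lies in every $\CC^k$.

\medskip

{\it Step 2. The cross-section of the ring.} Let $I_0(t)=e^{-1/t}$ for $t>0$ and $I_0(t)=0$ for $t\le0$. Put $f=I_0I_0'\ge0$. Let $u_0$ be the radial solution of
$$-\Delta u_0=f(u_0)\quad\text{in }\R^2,\qquad u_0(0)=1 .$$
With $s=|y|$, the function $su_0'$ is negative and nonincreasing for $s>0$. So $u_0$ has a single zero $s_0$, and $su_0'$ is constant for $s\ge s_0$. Put $m=\int f(u_0)\,dy>0$, $\D=\{|y|\le2s_0\}$, and
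$$K_0\omega(y)=-\frac1{2\pi}\int_\D\log\frac{|y-y'|}{|y'|}\,\omega(y')\,dy' .$$
Then $u_0=1+K_0f(u_0)$. Let $\mathcal Y$ be the space of functions in $C^1(\D)$ that are even in $y_2$ and vanish at $0$. Let $\mathcal X=\{\phi\in\mathcal Y:\nabla\phi(0)=0\}$. We claim that
\begin{equation}\label{lin}
(\phi,c)\mapsto\phi-K_0(f'(u_0)\phi)-cy_1
\end{equation}
is an isomorphism of $\mathcal X\times\R$ onto $\mathcal Y$.

The map is a compact perturbation of the isomorphism $(\phi,c)\mapsto\phi-cy_1$, so it suffices to prove injectivity. Let $(\phi,c)$ be in the kernel, and extend $\phi$ to $\R^2$ by the formula $\phi=K_0(f'(u_0)\phi)+cy_1$. Then $\Delta\phi+f'(u_0)\phi=0$. Each angular Fourier coefficient $\phi_n(s)$ is a multiple of the solution of its radial equation that behaves like $s^n$ at $0$. The conditions $\phi(0)=0$, $\nabla\phi(0)=0$ give $\phi_0=\phi_1=0$. Since $\phi_1=cs+O(1/s)$ at infinity, $c=0$.

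For $n\ge2$ put $w=-u_0'>0$, which solves the radial equation with $n=1$. The quotient $\phi_n/w$ tends to zero at $0$. It also does so at infinity, where $\phi_n=O(s^{-n})$. It satisfies
$$\big(sw^2(\phi_n/w)'\big)'=(n^2-1)s^{-1}w^2(\phi_n/w),$$
so it vanishes by the maximum principle. The claim follows.

\medskip

{\it Step 3. The position of the ring.} Let $p\in[p_-,p_+]$, let $\e>0$ be small, and write $x=p+\e y$. Put
$$B=e^{2\sigma}/\varpi,\qquad \lambda=\e^{-1}\sqrt{A(p)/B(p)} .$$
For $\omega\in L^\infty(\D)$, extended by zero, define
$$\psi_\omega=G\big[\lambda^2B\,\omega\big((\cdot-p)/\e\big)\big],\qquad K_{\e,p}\,\omega(y)=\psi_\omega(p+\e y)-\psi_\omega(p).$$
By \eqref{green},
$$\psi_\omega(p+\e y)=\int_\D\Big[\frac{\mathsf{m}(y)\mathsf{m}(y')}{2\pi}\log\frac1{\e|y-y'|}+A(p)H(p+\e y,p+\e y')\Big]\frac{B(p+\e y')}{B(p)}\,\omega(y')\,dy' ,$$
where
$$\mathsf{m}(y)=\sqrt{\frac{A(p)}{A(p+\e y)}}=1-\frac{\e A_\xi(p)}{2A(p)}\,y_1+O(\e^2)\quad\text{in }C^1(\D).$$
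The term with $H$ contributes $O(\e)$ to $K_{\e,p}$. Therefore
\begin{equation}\label{exp}
K_{\e,p}\,\omega=K_0\omega-\delta_{\e,p}\Big(\int_\D\omega\Big)y_1+\mathcal R_{\e,p}\,\omega,\qquad \delta_{\e,p}=\frac{\e|\log\e|}{4\pi}\,\frac{A_\xi(p)}{A(p)} .
\end{equation}
The operator $\mathcal R_{\e,p}:L^\infty(\D)\to C^1(\D)$ is continuous in $p$ and has norm $O(\e)$, uniformly in $p$.

We solve for $u\in u_0+\mathcal X$ and $c\in\R$ the equation
\begin{equation}\label{in}
u=1+K_{\e,p}f(u)+cy_1 .
\end{equation}
In terms of $c'=c-\delta_{\e,p}\int f(u)$ it reads
$$u-1-K_0f(u)-c'y_1=\mathcal R_{\e,p}f(u).$$
By Step 2 and the contraction principle, for small $\e$ there is a solution with $\|u-u_0\|_{C^1}+|c'|=O(\e)$. It depends continuously on $p$, and the linearization of \eqref{in} at it is invertible. We have
\begin{equation}\label{c}
c(p)=m\,\delta_{\e,p}+O(\e).
\end{equation}

Fix $\e$ so small that the following two properties hold. First, $c(p_-)>0>c(p_+)$, which is possible by \eqref{sg} and \eqref{c}. Second, for every $p$,
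\begin{equation}\label{disc}
\begin{array}{c}
\{u\ge0\}\text{ is a closed topological disc in the interior of }\D,\\
\text{its boundary is }\{u=0\},\text{ and }\nabla u\ne0\text{ there.}
\end{array}
\end{equation}
Put $\psi=\psi_{f(u)}$ and $\mu=\psi(p)-1$. Then $u=\psi-\mu+cy_1$ on $p+\e\D$. The source $f(u)$ vanishes near $\pa\D$, so repeated use of the Schauder estimates shows that it is smooth, and continuous in $p$ in every $C^k$. Hence $v=\psi/\sin^2\theta$ is regular, and it tends to zero as $\xi\to\xi_1$. Finally, there is a point $p$ with $c(p)=0$.

\medskip

{\it Step 4. The field lines.} Take such a point $p$, and let $O=\{x\in p+\e\D:\psi>\mu\}$. We use only the following facts:
\begin{itemize}
\item \eqref{A} holds, and \eqref{disc} holds for $u=\psi-\mu$;
\item $\psi=v\sin^2\theta$, where $v$ is regular and tends to zero uniformly as $\xi\to\xi_1$;
\item $-\dv(A\nabla\psi)$ is nonnegative and vanishes outside $O$.
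\end{itemize}
Regularity of class $C^3$ for $v$ and $\mathsf{k}$ is enough here.

Regard $\psi$ as a function on a domain in $\R^2\times(0,\pi)$. The operator is then elliptic without zeroth order term, and the horizon consists of interior points. The minimum principle gives $\psi\ge0$. The strong maximum principle for \eqref{lift} then gives $v>0$ for $\xi<\xi_1$, including the axis and the horizon. In particular $\mu>0$.

On the connected set $Q\setminus\overline O$ the function $\psi$ solves the homogeneous equation, with boundary values $\mu$ and $0$. So $\psi<\mu$ there, and
\begin{equation}\label{O}
O=\{x\in Q:\psi>\mu\}.
\end{equation}

Let $0<\ell<\mu$. The set $\{\psi\ge\ell\}$ is compact in $Q$. By the maximum principle each component of $\{\psi>\ell\}$ meets $O$, so this set is connected. By the minimum principle $\psi$ is, inside any Jordan curve, at least its minimum on the curve. So $\{\psi>\ell\}$ is simply connected, and hence contractible.

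Next, $\psi$ has no critical point $x_0\in Q\setminus O$ with $\xi>0$. On $\pa O$ this is part of \eqref{disc}. Suppose $x_0\notin\overline O$ and put $\ell=\psi(x_0)$. By [HW], near a critical point a nonconstant solution of our planar equation equals its critical value plus a nonzero homogeneous harmonic polynomial of degree at least two, up to higher order terms. So $\psi-\ell$ alternates in sign on at least four sectors at $x_0$. Join two positive sectors inside $\{\psi>\ell\}$. We get a Jordan curve through $x_0$ on which $\psi\ge\ell$ and which encloses a negative sector. This contradicts the minimum principle.

Now define $F$ by \eqref{F} with $I=\lambda I_0(\psi-\mu)$. By \eqref{O}, equation \eqref{gs} holds in all of $Q$, so $F$ is force-free. Away from $\overline O$ we have $F=d(\psi\eta)$. The form $\psi\eta=v\sin^2\theta\,\eta$ is smooth on the axis. It is also smooth on the future horizon. Indeed, $v$ is a smooth function of $r$ and $\cos\theta$, and in ingoing Kerr coordinates $(\tilde t,r,\theta,\tilde\varphi)$
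$$\eta=d\tilde\varphi-\Omega\,d\tilde t+\Omega\,\frac{r+r_+}{r-r_-}\,dr,\qquad r_\pm=1\pm b .$$

The quantity \eqref{F2} is positive for $0<\xi<\xi_1$, because $I>0$ in $O$, $\nabla\psi\ne0$ in the rest of $Q$, and $v>0$ on the axis. This completes the proof of Theorem 2.

Let $a=0$. Then $F$ is purely magnetic, and $J$ is supported over $\overline O$. Since $v\in\CC^3$, we have $|F|=O(r^{-11/4})$, and the energy is finite. The magnetic charge is zero because $\psi$ vanishes on both halves of the axis. The flux through the northern half of the horizon is $2\pi\psi(0,\pi/2)>0$. This is Theorem 1 for $\kappa=0$.

\medskip

{\it Step 5. Coupling to gravity.} The tensor $T$ is quadratic in $F$, so it suffices to treat one value $\kappa>0$. Let $a=0$, and keep $\e$ and $\lambda=\lambda(p)$ from Step 3. Put $N_0=\tanh(\xi/2)$ and $\varpi_0=\sinh\xi\sin\theta$. We look for a metric \eqref{met} and a field \eqref{F} with
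$$N=N_0e^\nu,\qquad\varpi=\varpi_0e^\beta,\qquad e^\sigma=re^{\beta-\nu+\zeta},\qquad\psi=v\sin^2\theta ,$$
where $v,\nu,\beta\in\CC^3$ and $\nu,\beta$ are small. Then $S=re^{\beta-\nu}\sin\theta$ and $\gamma=\log\sinh\xi+\beta+\zeta$. Substitution gives
\begin{equation}\label{Xi}
\pa\gamma-\frac{Y}{2\pa\varpi}=\pa\zeta-\Xi,\qquad \Xi=\frac{\varpi_0Z}{2\varpi_0\pa\beta-i\sinh z},
\end{equation}
$$Z=\pa^2\beta-(\pa\beta)^2+\frac{2\pa\nu-\cosh\xi\,\pa\beta}{\sinh\xi}+2(\pa\nu)^2+\kappa\Big(\frac{\pa\psi}{S}\Big)^2 .$$
Since $|\sinh z|^2=\sinh^2\xi+\sin^2\theta\ge\varpi_0^2$, the denominator of $\Xi$ has modulus at least $\frac12|\sinh z|$. We define
\begin{equation}\label{zeta}
\zeta(\xi,\theta)=-2\int_0^\theta\im\Xi(\xi,\theta')\,d\theta' .
\end{equation}
The reflection $\theta\to\pi-\theta$ conjugates $\Xi$. So $\zeta$ is symmetric and vanishes on both halves of the axis. As an element of $C^{1,1/2}(p+\e\D)$, it depends smoothly on $(v,\nu,\beta,\kappa)$.

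Given $p$ and $c$, put $u=\psi-\psi(p)+1+cy_1$ on $p+\e\D$. In \eqref{sys} we replace $I$, $I'$, $\Lambda$ by $\lambda I_0(u)$, $\lambda I_0'(u)$, $\lambda\int_0^uI_0$ on this disc, and by zero outside it. Together with the condition $\nabla u(p)=0$, this gives the system
\begin{equation}\label{full}
\begin{aligned}
L_2\beta+|\nabla\beta|^2&=\kappa e^{2\sigma}W/\varpi,\\
L_1\nu+\frac{\beta_\xi}{\sinh\xi}+\nabla\beta\cdot\nabla\nu&=\frac\kappa2\Big(\frac{|\nabla\psi|^2}{S^2}+\frac{e^{2\sigma}I^2}{\varpi^2}\Big),\\
L_*v+\nabla(2\nu-\beta)\cdot\nabla v+2\cot\theta\,(2\nu-\beta)_\theta\,v&=-\frac{e^{2\sigma}W_\psi}{2A\sin^2\theta},\\
\e\psi_\xi(p)+c&=0
\end{aligned}
\end{equation}
for $(\beta,\nu,v,c)$. For $\kappa=0$ and each $p\in[p_-,p_+]$ it has the solution $\beta=\nu=0$, with $(v,c)$ from Step 3. Near this solution $u<0$ on the boundary of the disc. Also
$$|\nabla\psi|^2/\sin^2\theta=v_\xi^2\sin^2\theta+(2v\cos\theta+v_\theta\sin\theta)^2 .$$
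So \eqref{full} defines a map from a neighbourhood in $(\CC^3)^3\times\R$ to $(\CC^1)^3\times\R$. The map and its derivative are jointly continuous in the unknowns and in $(p,\kappa)$.

At these solutions the derivative is triangular. Its diagonal blocks are $L_2$, $L_1$, and the derivative of the last two equations in $(v,c)$. The first two are invertible by \eqref{iso}. The third is a compact perturbation of the isomorphism $(\dot v,\dot c)\mapsto(L_*\dot v,\dot c)$. If $(\dot v,\dot c)$ is in its kernel, put $\dot\psi=\dot v\sin^2\theta$ and $\dot u=\dot\psi-\dot\psi(p)+\dot cy_1$. Then $\dot u\in\mathcal X$ and $\dot\psi=\psi_{f'(u)\dot u}$. So $(\dot u,\dot c)$ is in the kernel of the linearization of \eqref{in}. Hence $\dot u=0$, $\dot c=0$ and $\dot\psi=0$, and the third block is invertible too.

The segment $[p_-,p_+]$ is compact. By the implicit function theorem, for small $\kappa>0$ the system \eqref{full} has solutions that are continuous in $p$ and uniformly close to those for $\kappa=0$. Fix $\kappa$ so small that \eqref{disc} and the inequalities $c(p_-)>0>c(p_+)$ persist. Choose $p$ with $c(p)=0$.

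Since $W_\psi\ge0$, the three facts listed in Step 4 hold, with the new $A$ and with $\mu=\psi(p)-1$. By \eqref{O}, $I$ and $\Lambda$ are functions of $\psi$ in all of $Q$. Thus \eqref{sys} holds.

\medskip

{\it Step 6. The remaining equations and the horizon.} Put $\Theta=Y/(2\pa\varpi)$ and $\mathsf{d}=\zeta_\xi-2\re\Xi$. By \eqref{Xi} and \eqref{zeta}, $\pa\gamma-\Theta=\mathsf{d}/2$ is real. The conservation law \eqref{bi} becomes
\begin{equation}\label{def}
(8\bar\pa\Theta-E)\,\pa\varpi=\mathsf{d}\,\Delta\varpi .
\end{equation}
We have $\gamma_\theta=-2\im\Theta\in C^1$ and $\gamma_\xi=2\re\Theta+\mathsf{d}$. Comparing the mixed derivatives of $\gamma$ and using that $E$ is real, we find
$$\mathsf{d}_\theta=-4\im\bar\pa\Theta=-\tfrac12\,\Delta\varpi\,\im(1/\pa\varpi)\;\mathsf{d}.$$
This is a linear ordinary differential equation whose coefficient vanishes outside $O$. At $\theta=0$, $\xi>0$ we have $\zeta=\Xi=0$, so $\mathsf{d}=0$ there. Hence $\mathsf{d}\equiv0$, which is \eqref{tf}. Now \eqref{def} is \eqref{tr}.

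We satisfy \eqref{tw} by setting
$$\mathsf{a}=-\int_{\pi/2}^\theta\tau N^2\varpi^{-3}e^{2\sigma}d\theta',\qquad\tau=-2\kappa\Lambda .$$
Then $(g,F)$ solves \eqref{ff} and \eqref{ein}. The function $\mathsf{a}$ vanishes for small and for large $\xi$. Near each half of the axis it depends on $\xi$ only, and there it can be removed by a shift of $\varphi$.

If $\beta,\nu,v\in\CC^k$, then $\pa\zeta=\Xi$ gives $\zeta\in C^{k-1,1/2}$ on the disc. By \eqref{iso} the equations \eqref{full} give in turn $\beta,\nu,v\in\CC^{k+1}$. So these three functions lie in every $\CC^k$.

The function $Z\sinh\xi$ is smooth up to the boundary of $Q$ and vanishes at the two corners. Therefore $\Xi$ is continuous on $\overline Q$. It vanishes on the axis. On $\xi=0$ it equals $\pa(2\nu-\beta)$, which is purely imaginary there. So $\zeta\in C^1(\overline Q)$, its normal derivative vanishes, and $\zeta+\beta-2\nu$ is constant on the horizon. Near the boundary of $Q$, equation \eqref{tr} reads
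$$\Delta(\zeta+\beta)=-\frac{2\nu_\xi}{\sinh\xi}-|\nabla\nu|^2+\frac{\kappa|\nabla\psi|^2}{2S^2},$$
and the right side is regular. The even reflection of $\zeta$ is a $C^1$ weak solution of this equation. Hence $\zeta$ is regular.

On the axis $S/(e^\sigma\sin\theta)=e^{-\zeta}=1$, so $g$ is smooth there. On the horizon $N/(\xi e^\sigma)=\frac14e^{2\nu-\beta-\zeta}$ is a positive constant $k_0$. In the coordinates $X_0=\xi\sinh k_0t$, $X_1=\xi\cosh k_0t$,
$$-N^2dt^2+e^{2\sigma}d\xi^2=e^{2\sigma}(dX_1^2-dX_0^2)+\frac{k_0^2\xi^2e^{2\sigma}-N^2}{k_0^2\xi^4}\,(X_1dX_0-X_0dX_1)^2 .$$
The coefficients are regular, so they are smooth functions of $\xi^2=X_1^2-X_0^2$ and $\cos\theta$. Thus $g$ and $F=d\psi\wedge d\varphi$ extend smoothly across a bifurcate Killing horizon with surface gravity $k_0$.

The functions $\nu$, $\beta$, $\zeta$ are $O(e^{-3\xi/4})$ together with all their derivatives in $\xi$ and $\theta$. So in Cartesian coordinates $g$ differs from the Schwarzschild metric by a tensor whose derivatives of order $k$ are $O(r^{-3/4-k})$. This gives (i). The statements in (ii) follow from Step 4 exactly as for $\kappa=0$. The proof of Theorem 1 is complete.

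\bigskip

\centerline{REFERENCES}

\medskip
\noindent [AP] M.A. Abramowicz, A.R. Prasanna {\it Centrifugal-force reversal near a Schwarzschild black hole}, Mon. Not. R. Astron. Soc. 245 (1990), 720--728.

\medskip
\noindent [BZ] R.D. Blandford, R.L. Znajek {\it Electromagnetic extraction of energy from Kerr black holes}, Mon. Not. R. Astron. Soc. 179 (1977), 433--456.

\medskip
\noindent [BRP] A. Bransgrove, B. Ripperda, A. Philippov {\it Magnetic hair and reconnection in black hole magnetospheres}, Phys. Rev. Lett. 127 (2021), 055101.

\medskip
\noindent [BGJ] T.D. Brennan, S.E. Gralla, T. Jacobson {\it Exact solutions to force-free electrodynamics in black hole backgrounds}, Class. Quantum Grav. 30 (2013), 195012.

\medskip
\noindent [C] B. Carter {\it Black hole equilibrium states}, in: Black Holes (Les Houches 1972), Gordon and Breach, 1973.

\medskip
\noindent [CS] O. Chodosh, Y. Shlapentokh-Rothman {\it Time-periodic Einstein--Klein--Gordon bifurcations of Kerr}, Comm. Math. Phys. 356 (2017), 1155--1250.

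\medskip
\noindent [F] L.E. Fraenkel {\it On steady vortex rings of small cross-section in an ideal fluid}, Proc. Roy. Soc. London A 316 (1970), 29--62.

\medskip
\noindent [GJ] S.E. Gralla, T. Jacobson {\it Spacetime approach to force-free magnetospheres}, Mon. Not. R. Astron. Soc. 445 (2014), 2500--2534, arXiv:1401.6159.

\medskip
\noindent [HW] P. Hartman, A. Wintner {\it On the local behavior of solutions of non-parabolic partial differential equations}, Amer. J. Math. 75 (1953), 449--476.

\medskip
\noindent [I] W. Israel {\it Event horizons in static electrovac space-times}, Comm. Math. Phys. 8 (1968), 245--260.

\medskip
\noindent [KK] M. Kolo\v s, D. Kofro\v n {\it Charged particle dynamics in magnetosphere generated by current loop around Schwarzschild black hole}, arXiv:2509.11518.

\medskip
\noindent [LM] M. Lyutikov, J.C. McKinney {\it Slowly balding black holes}, Phys. Rev. D 84 (2011), 084019.

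\medskip
\noindent [MT] D. MacDonald, K.S. Thorne {\it Black-hole electrodynamics: an absolute-space/universal-time formulation}, Mon. Not. R. Astron. Soc. 198 (1982), 345--382.

\medskip
\noindent [N] N. Nadirashvili {\it Liouville theorem for Beltrami flow}, Geom. Funct. Anal. 24 (2014), 916--921.

\medskip
\noindent [P] J.A. Petterson {\it Magnetic field of a current loop around a Schwarzschild black hole}, Phys. Rev. D 10 (1974), 3166--3170.

\medskip
\noindent [PBD] A.G. Pili, N. Bucciantini, L. Del Zanna {\it General relativistic neutron stars with twisted magnetosphere}, Mon. Not. R. Astron. Soc. 447 (2015), 2821--2835.

\medskip
\noindent [VV] S. de Valeriola, J. Van Schaftingen {\it Desingularization of vortex rings and shallow water vortices by a semilinear elliptic problem}, Arch. Ration. Mech. Anal. 210 (2013), 409--450.

\medskip
\noindent [W] Y. Wang {\it An exact engine for black-hole jets: a self-gravitating Einstein--Maxwell split-monopole solution}, arXiv:2609.02742.

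\end{document}
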